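\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}
\newcommand{\ii}{\int_0^\infty\!\!\!\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cW}{\mathcal{W}}

\title{A short proof of global solvability for three-dimensional chemotaxis-fluid systems with nonlinear diffusion and matrix-valued sensitivities}
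\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We study the no-flux-Dirichlet problem for
\[
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-c+n,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0,
\end{aligned}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^3$, where $m\ge1$ and $|S(x,n,c)|\le S_0(1+n)^{-\alpha}$ with $\alpha\geq0$. T.~Black obtained global weak solutions for $m+2\alpha>\frac53$ and global very weak solutions for $m+\alpha>\frac43$. We give a short and self-contained proof of both theorems. Its main observation is that conservation of mass keeps $c$ bounded in weak $L^3$, whatever the fluid does. Hence $cu$ is square integrable, and the signal equation can be tested with its own solution after the limit has been taken.
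\end{abstract}

\section{Introduction}

Cells which follow the gradient of a chemical of their own making tend to aggregate, and in the model of Keller and Segel \cite{KS} aggregation may end in blow-up. Enhanced diffusion and saturation of the chemotactic response both counteract this. If at large densities $n$ the diffusivity behaves like $n^{m-1}$ and the chemotactic flux like $n^{1-\alpha}\nabla c$, then the threshold in three dimensions is $m+\alpha=\frac43$. Solutions are bounded above it \cite{TW}, and unbounded solutions exist below it \cite{W10}. When cells and signal are carried by a fluid, which they in turn drive through buoyancy, one is led to
\begin{equation}\label{sys}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot(nS(x,n,c)\nabla c),&&x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c&=\Delta c-c+n,&&x\in\Omega,\ t>0,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\quad\nabla\cdot u=0,&&x\in\Omega,\ t>0,
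\end{aligned}\right.
\end{equation}
and it is natural to ask whether global solutions exist in the same range.

For $m=1$, Liu and Wang \cite{LW} found weak solutions when $\alpha\ge\frac37$. Wang \cite{Wang} reached $\alpha>\frac13$ with very weak solutions, a concept going back to Winkler \cite{W15}, and Ke and Zheng \cite{KZ} obtained weak solutions in that range. For $S\equiv1$, Zheng \cite{Z} constructed weak solutions when $m>2$, and Black \cite{B1} weak solutions when $m>\frac53$ and very weak ones when $m>\frac43$. The general case was settled by Black in \cite{B}. The purpose of this note is to give a simpler proof of the two theorems of \cite{B}.

\medskip\noindent\textbf{Main results.}
Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary, $m\ge1$, $\alpha\ge0$, $\phi\in W^{1,\infty}(\Omega)$, and $S:\bom\times[0,\infty)^2\to\R^{3\times3}$ is continuous with
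\begin{equation}\label{S}
|S(x,n,c)|\le S_0(1+n)^{-\alpha}
\end{equation}
for some $S_0>0$. We prescribe
\begin{equation}\label{bc}
(\nabla n^m-nS\nabla c)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0\quad\text{on }\partial\Omega,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0),
\end{equation}
where $n_0,c_0\in L^\infty(\Omega)$ are nonnegative and $u_0\in L^2_\sigma(\Omega)$. These hypotheses on $S$, $\phi$ and the data are weaker than those of \cite{B}.

\begin{theorem}\label{thm1}
If $m+2\alpha>\frac53$, then \eqref{sys}, \eqref{bc} has a global weak solution in the sense of Definition~\ref{def:weak}.
\end{theorem}

\begin{theorem}\label{thm2}
If $m+\alpha>\frac43$, then \eqref{sys}, \eqref{bc} has a global very weak solution in the sense of Definition~\ref{def:vweak}. It satisfies
\[
n\in L_{loc}^{2(m+\alpha)-\frac43}(\bom\times[0,\infty)),\quad c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\quad u\in L^2_{loc}([0,\infty);W^{1,2}_{0,\sigma}(\Omega)),
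\]
and $\io n(\cdot,t)=\io n_0$ for a.e.\ $t>0$.
\end{theorem}

One point of interpretation has to be mentioned. For $m>2$ we understand $\nabla n$ through the weak gradient of a power of $n$, which is also what the estimates of \cite{B} provide; see Remark~\ref{rem}.

\medskip\noindent\textbf{Mathematical difficulties and our approach.}
We keep the basic estimate of \cite{Wang,B1,B}, which balances $\nabla n^{m+\alpha-1}$ against $\nabla c$. The rest of the argument is replaced as follows.

The most delicate step in \cite{B} is the strong convergence of $\nabla c$. It rests on an inequality for the limit which is quoted from \cite{Wang} and proved there by a technical argument with Steklov averages. We show instead that $cu$ is bounded in $L^2$ (Lemma~\ref{lem:cu}), after which one subtracts two equations and tests with the difference of their solutions. The bound combines two classical tools: Nash's decay estimate \cite{Nash}, which is blind to solenoidal drifts, and Maz'ya's truncation argument \cite{Maz}. Ahn and Hwang \cite[Lemma~2.2]{AH} use Nash's estimate in a similar way to bound an elliptic signal in two dimensions.

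We approximate by a volume-filling model which confines $n$ to $[\eps,\frac1\eps]$. One application of Schauder's theorem solves it, in the spirit of \cite{BBRU}. Thus classical solvability, Moser iteration, semigroup estimates and boundary cut-offs are not needed.

Finally, as is customary for renormalized solutions, we work with functions of $n$ whose derivatives decay. The single function $e^{-1/n}$ gives both the compactness of $n$ and the supersolution property, for all $m$ and $\alpha$ at once. This removes the second gradient estimate of \cite[Lemma~4.8]{B} and the auxiliary bounds of \cite[Corollary~4.4]{B}. Normalizing the entropy by its second derivative also removes the three cases in the basic estimate.

\section{The two notions of solvability}

We write $\Omega_T=\Omega\times(0,T)$, $H^1=W^{1,2}(\Omega)$, $V=W^{1,2}_{0,\sigma}(\Omega)$ and $L^p_TX=L^p((0,T);X)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $L^p_{loc}$ stands for $L^p_{loc}(\bom\times[0,\infty))$. The following definitions are taken from \cite[Section~2]{B}. We begin with the requirements that the two concepts share.

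\begin{definition}\label{def:adm}
A triple $(n,c,u)$ is \emph{admissible} if the following holds.
\begin{itemize}
\item[(i)] $n\ge0$, $c\ge0$, $n\in L^1_{loc}$ and $cu\in L^2_{loc}$. Moreover, $c\in L^2_TH^1$ and $u\in L^2_TV$ for all $T>0$, and $\io n(\cdot,t)\le\io n_0$ for a.e.\ $t>0$.
\item[(ii)] If $m\le2$, then $n\in L^1_TW^{1,1}(\Omega)$ for all $T>0$. If $m>2$, then $n^{m-1}\in L^2_TH^1$ for all $T>0$, and $\nabla n$ denotes $\frac1{m-1}n^{2-m}\nabla n^{m-1}$ on $\{n>0\}$ and $0$ elsewhere.
\item[(iii)] For all $\varphi\in L^\infty(\Omega\times(0,\infty))\cap L^2((0,\infty);H^1)$ with $\varphi_t\in L^2(\Omega\times(0,\infty))$ and compact support in $\bom\times[0,\infty)$,
\begin{equation}\label{wc}
-\ii c\varphi_t-\io c_0\varphi(\cdot,0)=\ii\big(-\nabla c\cdot\nabla\varphi-c\varphi+n\varphi+cu\cdot\nabla\varphi\big).
\end{equation}
\item[(iv)] For all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$,
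\begin{equation}\label{wu}
-\ii u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)=\ii\big(-\nabla u:\nabla\psi+(u\otimes u):\nabla\psi+n\nabla\phi\cdot\psi\big).
\end{equation}
\end{itemize}
\end{definition}

The concepts differ in how the first equation is understood. With $S=S(x,n,c)$, let
\[
J:=mn^{m-1}\nabla n-nS\nabla c .
\]

\begin{definition}\label{def:vweak}
An admissible triple is a \emph{global very weak solution} if there is a nonnegative $\Phi\in C^2([0,\infty))$ with $\Phi'>0$ on $(0,\infty)$ such that
\begin{equation}\label{reg}
\Phi(n),\ \Phi''(n)n^{m-1}|\nabla n|^2,\ \Phi'(n)n^{m-1}\nabla n,\ \Phi(n)u\in L^1_{loc},\qquad \Phi'(n)n,\ \Phi''(n)n\nabla n\in L^2_{loc},
\end{equation}
and such that every nonnegative $\varphi\in C_0^\infty(\bom\times[0,\infty))$ satisfies
\begin{equation}\label{super}
-\ii\Phi(n)\varphi_t-\io\Phi(n_0)\varphi(\cdot,0)\ge\ii\Big(-\Phi''(n)(\nabla n\cdot J)\varphi+\big(\Phi(n)u-\Phi'(n)J\big)\cdot\nabla\varphi\Big).
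\end{equation}
\end{definition}

\begin{definition}\label{def:weak}
An admissible triple is a \emph{global weak solution} if $n^{m-1}\nabla n$, $n\nabla c$ and $nu$ belong to $L^1_{loc}$, and every $\varphi\in C_0^\infty(\bom\times[0,\infty))$ satisfies
\begin{equation}\label{wn}
-\ii n\varphi_t-\io n_0\varphi(\cdot,0)=\ii(nu-J)\cdot\nabla\varphi.
\end{equation}
\end{definition}

\begin{remark}\label{rem}
Apart from (ii) in the case $m>2$, these requirements are at least as strong as those of \cite{B}. The definitions there list $n\in L^1_TW^{1,1}(\Omega)$ for every $m$. The gradient bound obtained there for the limit is $\nabla n^{m+\alpha-1}\in L^2_{loc}$, which does not imply this when $m+\alpha>2$. Our solutions obey the same bound. We prove $n\in L^1_TW^{1,1}(\Omega)$ for all $m\le2$, and we do not claim it for $m>2$.

For large $m$ it already fails for the porous medium equation, that is, for $S=0$, $\phi=0$ and $u=0$. Let $m>3$, and let $U$ be a time-shifted Barenblatt solution supported inside the unit ball for $t\in[0,1]$. Since $2+\frac2{m-1}<3$, there are disjoint balls $B_{r_i}(x_i)\subset\Omega$ with $\sum_ir_i^{2+2/(m-1)}=\infty$. Then $n=\sum_ir_i^{2/(m-1)}U(\frac{x-x_i}{r_i},t)$ is the bounded weak solution on $(0,1)$ for a H\"older continuous initial datum, and $\io|\nabla n(\cdot,t)|=\infty$ for all $t\in(0,1)$.
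\end{remark}

\section{A family of volume-filling problems}

Let $\cW_T=\{z\in L^2_TH^1: z_t\in L^2_T(H^1)^*\}$. We use three standard facts.
\begin{itemize}
\item[(A)] \emph{Lions' theorem} \cite[Chapter~3]{LM}. Let $a,b$ be bounded and measurable with $\inf a>0$, and let $\lambda\ge0$, $f\in L^2_T(H^1)^*$ and $z_0\in L^2(\Omega)$. There is exactly one $z\in\cW_T$ with $z(0)=z_0$ and
\[
\langle z_t,v\rangle+\io\big(a\nabla z\cdot\nabla v+(b\cdot\nabla z+\lambda z)v\big)=\langle f,v\rangle\quad\text{for all }v\in H^1\text{ and a.e.\ }t.
\]
Its norm is controlled by $T$, $\lambda$, the bounds for $a,\frac1a,b$, and the norms of $f$ and $z_0$.
\item[(B)] \emph{Chain rule.} We have $\cW_T\hookrightarrow C^0([0,T];L^2(\Omega))$. If $z\in(\cW_T)^k$, if $F\in C^1(\R^k)$ has a Lipschitz gradient and if $\varphi$ is smooth, then mollification in time gives $\ddt\io F(z)\varphi=\sum_i\langle z_{it},\partial_iF(z)\varphi\rangle+\io F(z)\varphi_t$.
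\item[(C)] \emph{Aubin--Lions lemma} \cite[Corollary~4]{Sim}. Let $X\hookrightarrow Y\hookrightarrow Z$ be Banach spaces, the first embedding being compact. A bounded subset of $L^2_TX$ whose time derivatives are bounded in $L^1_TZ$ is relatively compact in $L^2_TY$.
\end{itemize}

Let $\eps=\frac1j$ with an integer $j\ge\|n_0\|_\infty+2$. Let $V_\eps$ be the span of the first $j$ eigenfunctions of the Stokes operator. These are smooth on $\bom$, and the orthogonal projection $\Pi_\eps$ of $L^2(\Omega;\R^3)$ onto $V_\eps$ is also orthogonal in $V$ \cite{Tem}. We put
\[
B_\eps(x,n,c)=(n-\eps)(1-\eps n)S(x,n,c)\qquad\text{for }\eps\le n\le\tfrac1\eps,\ c\ge0,
\]
and consider, for $0<t<\frac1\eps$,
\begin{equation}\label{app}
\left\{\begin{aligned}
n_{\eps t}+u_\eps\cdot\nabla n_\eps&=\nabla\cdot J_\eps,\qquad J_\eps:=\nabla n_\eps^m-B_\eps(x,n_\eps,c_\eps)\nabla c_\eps,\\
c_{\eps t}+u_\eps\cdot\nabla c_\eps&=\Delta c_\eps-c_\eps+n_\eps,\\
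u_{\eps t}&=\Pi_\eps\big(\Delta u_\eps-(u_\eps\cdot\nabla)u_\eps+n_\eps\nabla\phi\big),\\
(n_\eps,c_\eps,u_\eps)(0)&=(n_0+\eps,c_0,\Pi_\eps u_0).
\end{aligned}\right.
\end{equation}
The first two equations are meant variationally, as in (A), which includes the no-flux conditions. Transport terms drop out whenever we integrate a function of $n_\eps$ and $c_\eps$, because $\io u_\eps\cdot\nabla v=0$ for all $v\in H^1$.

\begin{lemma}\label{lem:ex}
Problem \eqref{app} has a solution with $n_\eps,c_\eps\in\cW_{1/\eps}$ and a Lipschitz continuous $u_\eps:[0,\frac1\eps]\to V_\eps$. It satisfies $\eps\le n_\eps\le\frac1\eps$, the function $c_\eps$ is nonnegative and bounded, and
\begin{equation}\label{mass}
\io n_\eps(\cdot,t)=\io(n_0+\eps)\le M:=\io(n_0+1)\qquad\text{for all }t\in[0,\tfrac1\eps].
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\frac1\eps$ and $K=\{\bar n\in L^2(\Omega_T):\eps\le\bar n\le\frac1\eps\}$. Given $\bar n\in K$, we solve three problems in turn, with the initial data from \eqref{app}. The third equation with $\bar n$ in place of $n_\eps$ is an ODE, and its energy identity yields a solution $u$ on $[0,T]$. Next, (A) yields the solution $c$ of the second equation with drift $u$ and source $\bar n$. Testing with $c_-$ and $(c-k)_+$ shows $0\le c\le k:=\max\{\frac1\eps,\|c_0\|_\infty\}$. Finally, (A) yields the solution $z$ of
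\[
z_t+u\cdot\nabla z=\nabla\cdot\big(m\bar n^{m-1}\nabla z-B_\eps(x,\bar n,c)\nabla c\big).
\]
Define $\Lambda:K\to K$ by $\Lambda\bar n=\min\{\max\{z,\eps\},\frac1\eps\}$.

Uniformly in $\bar n$, the field $u$ is bounded in $W^{1,\infty}((0,T);V_\eps)$, and $c,z$ are bounded in $\cW_T$. So $\Lambda K$ is relatively compact by (C). If $\bar n_i\to\bar n$ in $K$, then along a subsequence $u_i$ converges uniformly, $\bar n_i,c_i,z_i$ converge a.e., and $c_i,z_i$ converge weakly in $\cW_T$. As all coefficients are bounded and converge a.e., the limits solve the three problems for $\bar n$. By uniqueness, $\Lambda$ is continuous, and Schauder's theorem provides a fixed point $\bar n$.

For this fixed point, test the equation for $z$ with $z-\bar n=(z-\frac1\eps)_+-(\eps-z)_+$. The gradient of this function vanishes a.e.\ outside the set where $\bar n\in\{\eps,\frac1\eps\}$, and on that set $B_\eps=0$. Hence $\ddt\io(z-\bar n)^2\le0$, so that $z=\bar n$. Testing with $1$ gives \eqref{mass}.
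\end{proof}

We abbreviate $B_\eps=B_\eps(x,n_\eps,c_\eps)$ and record that
\begin{equation}\label{B}
|B_\eps|\le S_0n_\eps^{1-\alpha}.
\end{equation}
By (B), all $g\in C^2((0,\infty))$ and $\varphi\in C_0^\infty(\bom\times[0,\frac1\eps))$ satisfy
\begin{equation}\label{ren}
\begin{aligned}
&-\ii g(n_\eps)\varphi_t-\io g(n_0+\eps)\varphi(\cdot,0)\\
&\qquad=\ii\Big(-g''(n_\eps)(\nabla n_\eps\cdot J_\eps)\varphi+\big(g(n_\eps)u_\eps-g'(n_\eps)J_\eps\big)\cdot\nabla\varphi\Big).
\end{aligned}
\end{equation}

\section{A priori estimates}

From now on we assume
\[
\kappa:=m+\alpha-1>\tfrac13 .
\]
This also covers Theorem~\ref{thm1}, since $2(m+\alpha)\ge1+(m+2\alpha)$. We fix $T>0$ and consider $\eps\le\frac1T$. Constants $C$ may depend on $T$ but not on $\eps$, and ``bounded'' means bounded uniformly in $\eps$. In the proofs of this section we drop the index $\eps$.

\subsection{The basic estimate}

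The first lemma collects what the first equation and \eqref{mass} say about $n_\eps$.

\begin{lemma}\label{lem:n}
Let $\gamma\ge\kappa$. Then
\begin{equation}\label{ent}
\iT|\nabla n_\eps^\gamma|^2\le C+C\iT n_\eps^{2(\gamma-\kappa)}|\nabla c_\eps|^2,
\end{equation}
and for $1<q\le6\gamma$,
\begin{equation}\label{gn}
\|n_\eps\|_q^p\le C+C\io|\nabla n_\eps^\gamma|^2,\qquad\text{where }p=\Big(2\gamma-\frac13\Big)\frac q{q-1}.
\end{equation}
In particular, $p=12\gamma-2$ for $q=\frac65$, $p=q$ for $q=2\gamma+\frac23$, and $p=2\gamma$ for $q=6\gamma$.
\end{lemma}

\begin{proof}
Define $\Psi\ge0$ by $\Psi''(s)=s^{2\gamma-m-1}$ and $\Psi(1)=\Psi'(1)=0$. Since $2\gamma>m-1$, the function $\Psi$ stays bounded near $0$, and so $\io\Psi(n_0+\eps)\le C$. By (B) and \eqref{B},
\[
\ddt\io\Psi(n)+\frac m{\gamma^2}\io|\nabla n^\gamma|^2\le\frac{S_0}\gamma\io|\nabla n^\gamma|\,n^{\gamma-\kappa}|\nabla c|.
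\]
Young's inequality and an integration in time give \eqref{ent}.

By \eqref{mass}, $(n^\gamma-(2M/|\Omega|)^\gamma)_+$ vanishes on at least half of $\Omega$. The Sobolev--Poincar\'e inequality for this function gives \eqref{gn} for $q=6\gamma$. For smaller $q$, H\"older's inequality and \eqref{mass} give $\|n\|_q^p\le C\|n\|_{6\gamma}^{2\gamma}$.
\end{proof}

The condition $\kappa>\frac13$ is what closes these inequalities.

\begin{lemma}\label{lem:bounds}
The functions $n_\eps^\kappa$ and $c_\eps$ are bounded in $L^2_TH^1$, and $u_\eps$ is bounded in $L^\infty_TL^2\cap L^2_TV$. Moreover, $n_\eps$ is bounded in $L^{2\kappa+2/3}(\Omega_T)$, and in $L^p_TL^q$ for some $p>2$ and $q>\frac65$.
\end{lemma}

\begin{proof}
Test the second and third equations with $c$ and $u$. By $H^1\hookrightarrow L^6(\Omega)$ and Young's inequality,
\begin{equation}\label{en}
\sup_{(0,T)}\|u\|_2^2+\int_0^T\big(\|c\|_{H^1}^2+\|\nabla u\|_2^2\big)\le C+C\int_0^T\|n\|_{6/5}^2 .
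\end{equation}
Now \eqref{gn} and \eqref{ent} with $\gamma=\kappa$, followed by \eqref{en}, yield
\[
\int_0^T\|n\|_{6/5}^{12\kappa-2}\le C+C\iT|\nabla n^\kappa|^2\le C+C\iT|\nabla c|^2\le C+C\int_0^T\|n\|_{6/5}^2 .
\]
Since $12\kappa-2>2$, all terms in this chain and in \eqref{en} are bounded. The remaining claims follow from \eqref{gn} with $q=6\kappa$, with $q=2\kappa+\frac23$, and with $q$ slightly larger than $\frac65$.
\end{proof}

\subsection{An \texorpdfstring{$L^2$}{L2} estimate for the transport of the signal}

If $c_\eps$ were bounded in $L^\infty_TL^3$, then $c_\eps u_\eps$ would be bounded in $L^2(\Omega_T)$ by H\"older's inequality. Conservation of mass only gives the weak $L^3$ bound \eqref{weak3}, but this is enough.

\begin{lemma}\label{lem:cu}
For all $t\in[0,T]$ and all measurable $E\subset\Omega$,
\begin{equation}\label{weak3}
\int_Ec_\eps^2(\cdot,t)\le C|E|^{1/3}.
\end{equation}
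Moreover, $c_\eps u_\eps$ is bounded in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
For $0\le f\in L^\infty(\Omega)$ with $f\not\equiv0$, let $z(t)=U(t,s)f$ solve the Neumann problem for $z_t+u\cdot\nabla z=\Delta z-z$ with $z(s)=f$. Then $0\le z\le\|f\|_\infty$ and $\|z\|_1\le\|f\|_1$. Test with $z^3$, and use the Sobolev inequality and $\|z\|_4\le\|z\|_{12}^{9/11}\|z\|_1^{2/11}$. For $y=\io z^4$ we obtain
\[
y'\le-3\|z^2\|_{H^1}^2\le-\tfrac1C\|z\|_{12}^4\le-\tfrac1C\|f\|_1^{-8/9}y^{11/9},
\]
with $C$ depending only on $\Omega$. Hence $\|z(s+\tau)\|_4\le C\tau^{-9/8}\|f\|_1$, and by interpolation $\|z(s+\tau)\|_2\le C\tau^{-3/4}\|f\|_1$. Duhamel's formula $c(t)=U(t,0)c_0+\int_0^tU(t,s)n(s)\,\mathrm ds$ and \eqref{mass} now show that
\[
\|c(t)\|_{L^2(E)}\le\|c_0\|_\infty|E|^{1/2}+CM\int_0^\infty\min\big\{\tau^{-3/4},\,|E|^{1/4}\tau^{-9/8}\big\}\,\mathrm d\tau .
\]
The last integral equals $12|E|^{1/6}$, which proves \eqref{weak3}.

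Next fix $t$ and put $E_i=\{|u|>2^i\}$ for $i\in\mathbb Z$. The function $\min\{(|u|-2^{i-1})_+,2^{i-1}\}$ lies in $W_0^{1,2}(\Omega)$ and equals $2^{i-1}$ on $E_i$. By the Sobolev inequality, $4^i|E_i|^{1/3}\le C\int_{E_{i-1}\setminus E_i}|\nabla u|^2$. Therefore
\[
\io c^2|u|^2\le\sum_i4^{i+1}\int_{E_i}c^2\le C\sum_i4^i|E_i|^{1/3}\le C\io|\nabla u|^2,
\]
and Lemma~\ref{lem:bounds} completes the proof.
\end{proof}

\subsection{Regularity in time}

Let $h(s)=e^{-1/s}$ for $s>0$ and $h(0)=0$. This function is bounded, strictly increasing and flat at $0$. Thus
\begin{equation}\label{h}
s^ah'(s)\ \text{ and }\ s^{a}h''(s)\ \text{ extend to bounded continuous functions on $[0,\infty)$ for every }a\le2 .
\end{equation}

\begin{lemma}\label{lem:time}
The functions $c_\eps$ are bounded in $\cW_T$, and $u_{\eps t}$ is bounded in $L^1_TV^*$. Moreover, $h(n_\eps)$ is bounded in $L^2_TH^1$, and $\partial_th(n_\eps)$ is bounded in $L^1_T(W^{1,4}(\Omega))^*$.
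\end{lemma}

\begin{proof}
The equations for $c$ and $u$ give
\[
\|c_t\|_{(H^1)^*}\le C\big(\|c\|_{H^1}+\|cu\|_2+\|n\|_{6/5}\big),\qquad \|u_t\|_{V^*}\le C\big(\|\nabla u\|_2+\|u\|_4^2+\|n\|_{6/5}\big),
\]
so the first two claims follow from Lemmata~\ref{lem:bounds} and \ref{lem:cu}. The function $G=|\nabla n^\kappa|+|\nabla c|$ is bounded in $L^2(\Omega_T)$. By \eqref{B} and the identities
\begin{equation}\label{grad}
\nabla n=\tfrac1\kappa n^{1-\kappa}\nabla n^\kappa,\qquad mn^{m-1}\nabla n=\tfrac m\kappa n^{1-\alpha}\nabla n^\kappa,
\end{equation}
we have $|\nabla n|\le Cn^{1-\kappa}G$ and $|J|\le Cn^{1-\alpha}G$. So \eqref{h} implies $|\nabla h(n)|+|h'(n)J|\le CG$ and $|h''(n)\nabla n\cdot J|\le CG^2$. It remains to use \eqref{ren} with $g=h$ and the embedding $W^{1,4}(\Omega)\hookrightarrow L^\infty(\Omega)$.
\end{proof}

\section{Construction of limit functions}

All further limits are taken along the sequence provided by the next lemma.

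\begin{lemma}\label{lem:conv}
There are functions $n\ge0$, $c\ge0$ and $u$, and a sequence $\eps\searrow0$, such that for all $T>0$ we have $n\in L^{2\kappa+2/3}(\Omega_T)$ and
\begin{alignat}{2}
n_\eps&\to n&\quad&\text{a.e.\ and in }L^2_TL^{6/5},\label{cn}\\
n_\eps^\kappa&\wto n^\kappa&&\text{in }L^2_TH^1,\label{cw}\\
c_\eps&\to c&&\text{a.e., in }L^2(\Omega_T)\text{ and weakly in }\cW_T,\label{cc}\\
u_\eps&\to u&&\text{in }L^2(\Omega_T)\text{ and weakly in }L^2_TV,\label{cu}\\
c_\eps u_\eps&\wto cu&&\text{in }L^2(\Omega_T).\label{ccu}
\end{alignat}
\end{lemma}

\begin{proof}
By Lemmata~\ref{lem:bounds} and \ref{lem:time}, (C) and a diagonal argument, we can arrange that \eqref{cc} and \eqref{cu} hold and that $h(n_\eps)$ converges a.e. Since $h$ is strictly increasing, $n_\eps$ converges a.e.\ to some $n$ with values in $[0,\infty]$. Fatou's lemma gives $n\in L^{2\kappa+2/3}(\Omega_T)$, and Vitali's theorem gives $n_\eps\to n$ in $L^1(\Omega_T)$. Interpolation with the bound in $L^p_TL^q$ yields \eqref{cn}. In \eqref{cw} and \eqref{ccu} the sequences are bounded by Lemmata~\ref{lem:bounds} and \ref{lem:cu}, and the convergences already obtained identify their limits.
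\end{proof}

\section{Solution properties of the limit}

Lemma~\ref{lem:conv} contains the regularity asserted in Theorem~\ref{thm2}, because $2\kappa+\frac23=2(m+\alpha)-\frac43$. Having recorded this, we may lower $\alpha$. Indeed, this preserves \eqref{S}, and $\alpha$ occurs neither in \eqref{app} nor in the definitions. As long as $\kappa>\frac13$, all estimates hold for the new exponent, and by \eqref{cn} so does \eqref{cw}. We may therefore assume
\begin{equation}\label{norm}
\alpha\le\big(1-\tfrac m2\big)_+\le\tfrac12 .
\end{equation}
If $\alpha$ has to be lowered to this value, then the new exponent satisfies $m+2\alpha\ge2$, so the hypotheses of both theorems persist.

\subsection{The equations for \texorpdfstring{$c$ and $u$}{c and u}}

We first verify the requirements common to both solution concepts.

\begin{lemma}\label{lem:adm}
The triple $(n,c,u)$ is admissible, and $\io n(\cdot,t)=\io n_0$ for a.e.\ $t>0$. The identities \eqref{grad} hold a.e.\ on $\{n>0\}$, and $\nabla n=\nabla n^\kappa=0$ a.e.\ on $\{n=0\}$.
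\end{lemma}

\begin{proof}
The mass identity and part (i) of Definition~\ref{def:adm} follow from \eqref{mass} and Lemma~\ref{lem:conv}.

If $m>2$, then $\kappa=m-1$ by \eqref{norm}, and (ii) follows from \eqref{cw}. If $m\le2$, then $0\le2(1-\kappa)<2\kappa+\frac23$, so $n_\eps^{1-\kappa}\to n^{1-\kappa}$ in $L^2(\Omega_T)$ by Vitali's theorem. Hence $\nabla n_\eps=\frac1\kappa n_\eps^{1-\kappa}\nabla n_\eps^\kappa$ converges weakly in $L^1(\Omega_T)$ to $\frac1\kappa n^{1-\kappa}\nabla n^\kappa$, which proves (ii). In both cases the claims about $\nabla n$ follow, since the gradient of a Sobolev function vanishes a.e.\ on its zero set.

By \eqref{cn}, \eqref{cc} and \eqref{ccu}, we have $c(0)=c_0$ and
\begin{equation}\label{ceq}
\langle c_t,v\rangle+\io(\nabla c\cdot\nabla v+cv)=\io nv+\io cu\cdot\nabla v\qquad\text{for all }v\in H^1\text{ and a.e.\ }t.
\end{equation}
The test functions in (iii) belong to $\cW_T$, so \eqref{wc} follows by an integration by parts in time.

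For (iv), test the third equation of \eqref{app} with $\Pi_\delta\psi$, where $\delta\ge\eps$ is fixed. By \eqref{cn} and \eqref{cu}, letting $\eps\searrow0$ gives \eqref{wu} for $\Pi_\delta\psi$. Then let $\delta\searrow0$, using $\Pi_\delta\psi\to\psi$ in $C^1([0,T];V)$, $u\otimes u\in L^1_TL^2$ and $n\in L^2_TL^{6/5}$.
\end{proof}

Since \eqref{ceq} admits every test function from $H^1$, strong convergence of the gradients is now immediate.

\begin{lemma}\label{lem:strong}
For all $T>0$ we have $\nabla c_\eps\to\nabla c$ in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
Subtract \eqref{ceq} from the equation for $c_\eps$ and test with $d_\eps=c_\eps-c$. Since $d_\eps(0)=0$ and $\io c_\eps u_\eps\cdot\nabla c_\eps=0$,
\[
\iT|\nabla d_\eps|^2\le\iT(n_\eps-n)d_\eps-\iT cu\cdot\nabla d_\eps-\iT c_\eps u_\eps\cdot\nabla c .
\]
The first two terms on the right tend to zero by \eqref{cn}, \eqref{cc} and $cu\in L^2(\Omega_T)$. By \eqref{ccu}, the third tends to $-\iT cu\cdot\nabla c=-\frac12\iT u\cdot\nabla c^2$. This vanishes, because for a.e.\ $t$ we have $c^2\in W^{1,3/2}(\Omega)$, while $u$ is a limit in $L^6(\Omega)$ of solenoidal test fields.
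\end{proof}

\subsection{The weak solution property for \texorpdfstring{$m+2\alpha>\frac53$}{m+2alpha>5/3}}

Under the stronger hypothesis the whole flux converges.

\begin{lemma}\label{lem:weak}
If $m+2\alpha>\frac53$, then $n^{m-1}\nabla n$, $nS\nabla c$ and $nu$ belong to $L^1_{loc}$, and \eqref{wn} holds.
\end{lemma}

\begin{proof}
The hypothesis says that $2(1-\alpha)<2\kappa+\frac23$. By \eqref{B}, Lemma~\ref{lem:bounds} and Vitali's theorem, $n_\eps^{1-\alpha}\to n^{1-\alpha}$ and $B_\eps\to nS$ in $L^2(\Omega_T)$. Hence $J_\eps=\frac m\kappa n_\eps^{1-\alpha}\nabla n_\eps^\kappa-B_\eps\nabla c_\eps$ converges weakly in $L^1(\Omega_T)$ to $J$, term by term. Also $n_\eps u_\eps\wto nu$ in $L^1(\Omega_T)$ by \eqref{cn} and \eqref{cu}. Now let $\eps\searrow0$ in \eqref{ren} with $g(s)=s$.
\end{proof}

At this point all three equations hold in the weak sense. Following \cite{B}, however, Definition~\ref{def:weak} also asks for the integrability of $n\nabla c$, although only $nS\nabla c$ occurs in \eqref{wn}. The basic estimate, here as in \cite{B}, gives this only for $m+\alpha\ge\frac53$. The next lemma supplies it in the remaining range and is used for nothing else. Its proof uses a functional which couples density and signal, a familiar device in chemotaxis (see e.g.\ \cite{W10b}).

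\begin{lemma}\label{lem:side}
If $m+2\alpha>\frac53$, then $n\nabla c\in L^1_{loc}$.
\end{lemma}

\begin{proof}
If $\kappa\ge\frac23$, then $n\in L^2_{loc}$ and we are done. Otherwise let $\gamma=\kappa+\frac\alpha2$. Then $\gamma<1$ by \eqref{norm}, and $2\gamma=\frac32(m+2\alpha)+\frac m2-2>1$. We work with the approximate solutions, drop the index $\eps$, and put
\[
\rho=1+n,\qquad X=|\nabla n^\gamma|,\qquad Y=\rho^{\alpha/2}|\nabla c|,\qquad I=1+\iT Y^2 .
\]
By \eqref{ent}, $\iT X^2\le CI$. Since $\gamma<1$ and $m-\gamma=1-\frac{3\alpha}2$, we also have
\[
|\nabla n|+|J|\le C\rho^{1-3\alpha/2}(X+Y).
\]
For $\delta\in(0,1)$ consider the nonnegative $C^2$ function $F(n,c)=c^3+(\delta\rho^\alpha-c)_+^3$. Using $\alpha\le\frac12$, we find
\[
F_{cc}\ge6\delta\rho^\alpha,\quad|F_{nc}|\le6\delta^2\rho^{2\alpha-1},\quad|F_{nn}|\le6\delta^3\rho^{3\alpha-2},\quad F_c\,(n-c)\le3\rho(c^2+c).
\]
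Hence (B) gives, with $C$ independent of $\delta$,
\begin{align*}
\ddt\io F&=-\io(F_{nn}\nabla n+F_{nc}\nabla c)\cdot J-\io(F_{nc}\nabla n+F_{cc}\nabla c)\cdot\nabla c+\io F_c\,(n-c)\\
&\le-6\delta\io Y^2+C\delta^2\io(X^2+Y^2)+3\io\rho(c^2+c).
\end{align*}
By \eqref{weak3}, $|\{c(\cdot,t)>\lambda\}|\le C\lambda^{-3}$, so $c$ is bounded in $L^\infty_TL^r$ for every $r<3$. As $6\gamma>3$, the last integral is at most $C\|\rho\|_{6\gamma}$. Integrating in time and using \eqref{gn} with $q=6\gamma$, we arrive at
\[
6\delta I\le C+C\delta^2I+CI^{1/(2\gamma)} .
\]
Fixing a small $\delta$ shows that $I$ is bounded. By \eqref{gn}, $\rho$ is then bounded in $L^{2\gamma+2/3}(\Omega_T)$. The hypothesis means that $2-\alpha<2\gamma+\frac23$, so $n|\nabla c|\le\rho^{2-\alpha}+Y^2$ is bounded in $L^1(\Omega_T)$. The claim follows from \eqref{cn}, Lemma~\ref{lem:strong} and Fatou's lemma.
\end{proof}

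\begin{proof}[\textbf{Proof of Theorem~\ref{thm1}}]
Combine Lemmata~\ref{lem:adm}, \ref{lem:weak} and \ref{lem:side}.
\end{proof}

\subsection{The very weak solution property for \texorpdfstring{$m+\alpha>\frac43$}{m+alpha>4/3}}

We choose $\Phi$ so that every coefficient in front of a gradient is bounded.

\begin{lemma}\label{lem:super}
The function $\Phi(s)=\int_0^s(1-h(\sigma))\,\mathrm d\sigma$ satisfies \eqref{reg} and \eqref{super}.
\end{lemma}

\begin{proof}
We have $\Phi\in C^2([0,\infty))$, $\Phi\ge0$, $0<\Phi'(s)\le\min\{1,\frac1s\}$ and $\Phi''=-h'$. By \eqref{h} and \eqref{norm}, the functions
\[
a(s)=\big(h'(s)s^{3-m-2\alpha}\big)^{1/2}\qquad\text{and}\qquad b(s)=\Phi'(s)s^{1-\alpha}
\]
are bounded and continuous on $[0,\infty)$. By \eqref{grad}, the right-hand side of \eqref{ren} for $g=\Phi$ equals
\begin{equation}\label{five}
\begin{aligned}
&\frac m{\kappa^2}\ii|a(n_\eps)\nabla n_\eps^\kappa|^2\varphi-\frac1\kappa\ii\big(\nabla n_\eps^\kappa\cdot h'(n_\eps)n_\eps^{1-\kappa}B_\eps\nabla c_\eps\big)\varphi\\
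&\quad-\frac m\kappa\ii b(n_\eps)\nabla n_\eps^\kappa\cdot\nabla\varphi+\ii\Phi'(n_\eps)B_\eps\nabla c_\eps\cdot\nabla\varphi+\ii\Phi(n_\eps)u_\eps\cdot\nabla\varphi .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:adm}, the right-hand side of \eqref{super} is the same expression with $n,c,u,nS$ in place of $n_\eps,c_\eps,u_\eps,B_\eps$.

According to \eqref{B}, we have $|h'(n_\eps)n_\eps^{1-\kappa}B_\eps|\le S_0a(n_\eps)^2$ and $|\Phi'(n_\eps)B_\eps|\le S_0b(n_\eps)$. So all coefficients in the first four integrals are bounded, and they converge a.e. Since $\nabla n_\eps^\kappa$ converges weakly and $\nabla c_\eps$ strongly in $L^2(\Omega_T)$, the second, third and fourth integrals converge to their counterparts. For $\varphi\ge0$ the first is lower semicontinuous, because $\sqrt\varphi\,a(n_\eps)\nabla n_\eps^\kappa\wto\sqrt\varphi\,a(n)\nabla n^\kappa$ in $L^2(\Omega_T)$. As $\Phi$ is Lipschitz, $\Phi(n_\eps)\to\Phi(n)$ in $L^2_TL^{6/5}$. This takes care of the fifth integral and of the left-hand side of \eqref{ren}, and \eqref{super} follows.

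Finally, \eqref{reg} follows from $\Phi(n)\in L^2_TL^{6/5}$, $u\in L^2_TL^6$, $\Phi'(n)n\le1$ and
\[
|\Phi''(n)|^{1/2}n^{(m-1)/2}|\nabla n|+|\Phi'(n)n^{m-1}\nabla n|+|\Phi''(n)n\nabla n|\le C|\nabla n^\kappa| .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm2}}]
By Lemmata~\ref{lem:adm} and \ref{lem:super}, $(n,c,u)$ is a global very weak solution which conserves mass. Its regularity was obtained in Lemma~\ref{lem:conv}, for the original value of $\alpha$.
\end{proof}

\end{document}
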